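\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title[Homeomorphisms of function spaces]{Homeomorphisms of function spaces and closed decompositions of a space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic problem of $C_p$-theory asks when $C_p(X)$ and $C_p(Y)$ are homeomorphic. For separable metrizable spaces we show that it suffices to have a bijection of $X$ onto $Y$ which is a closed embedding on each of countably many closed pieces. This requires a mild assumption, satisfied by all nondiscrete analytic spaces and by many non-definable ones, and the assumption cannot be dropped. Conversely, every homeomorphism of the function spaces gives a bijection whose graph is covered by countably many homeomorphisms between closed sets. We obtain a complete classification for a class containing both self-similar and rigid spaces, and a classification of $C_p(X\times\QQ)$ for all separable metrizable $X$.
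\end{abstract}

\subjclass[2020]{Primary: 54C35, 57N20, Secondary: 46E10, 54D20, 54H05}
\keywords{Function space, pointwise convergence topology, $t$-equivalence, piecewise homeomorphism, absorbing set}

\maketitle

\section{Introduction}

This paper deals with the topological classification of the spaces $C_p(X)$ of continuous real-valued functions with the pointwise topology. The subspace of bounded functions is denoted by $C_p^*(X)$. The letters $X$ and $Y$ always stand for nonempty separable metrizable spaces. They are \textit{$t$-equivalent} if $C_p(X)$ and $C_p(Y)$ are homeomorphic.

Many questions of Arhangel'skii ask whether a given property is preserved by $t$-equivalence (see \cite{Arh,Arh2,M2}). For the Menger property, Krupski \cite{K2} settled the case of linear homeomorphisms, and Osipov \cite{Os} treated the projective Hurewicz property in general. Behind all these questions lies the problem of describing $t$-equivalence itself in terms of $X$ and $Y$. Our first result gives a sufficient condition.

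\begin{thrm}\label{sufficient}
If $X$ and $Y$ are ample and piecewise homeomorphic, then the spaces $C_p(X)$, $C_p(Y)$, $C_p^*(X)$ and $C_p^*(Y)$ are all homeomorphic.
\end{thrm}

A bijection $h:X\to Y$ is a \textit{piecewise homeomorphism} if $X$ has a countable closed cover such that $h$ is a closed embedding on each of its members. We then write $X\approx Y$. For analytic spaces these are exactly the bijections preserving $F_\sigma$-sets in both directions \cite{JR}. We write $X\preceq Y$ if $X$ is a countable union of closed sets, each homeomorphic to a closed subset of $Y$.

We call $X$ \textit{ample} if it has a closed nowhere dense subset $A$ such that $X$ is a countable union of continuous images of closed subsets of $A$. Every nondiscrete analytic space is ample. So is every nondiscrete space with a dense set of isolated points, and so are $X\times\QQ$ and $X\times[0,1]$ for arbitrary $X$.

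The known instances of Theorem \ref{sufficient} concern particular spaces. Gul'ko and Khmyleva \cite{GK} proved that $[0,1]$ and $\RR$ are $t$-equivalent. Cauty \cite{C} and Dobrowolski, Gul'ko and Mogilski \cite{DGM} proved that all countable nondiscrete metrizable spaces are $t$-equivalent. G\'orak \cite{G} described the spaces whose function spaces are uniformly homeomorphic to $C_p([0,1]^n)$. In the opposite direction, the closest earlier result is the following (see also \cite{Ok,K1}).

\begin{thrm}(Marciszewski \cite{M1})
If $X$ and $Y$ are $t$-equivalent, then $Y$ is a countable union of $G_\delta$-sets, each homeomorphic to a $G_\delta$-subset of $X$.
\end{thrm}

We obtain closed pieces and, more importantly, we show that the pieces occur in $X$ and in $Y$ with the same multiplicities.

\begin{thrm}\label{necessary}
If $X$ and $Y$ are $t$-equivalent, then there is a bijection of $X$ onto $Y$ whose graph is covered by countably many graphs of homeomorphisms between closed subsets of $X$ and closed subsets of $Y$. In particular, $X\preceq Y\preceq X$.
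\end{thrm}

The two conditions meet in a large class of spaces. Call $K$ \textit{stable} if $K\approx K\times\NN$. Call $X$ \textit{tame} if there are a stable closed subspace $K\subseteq X$ and a number $n$ such that $P\preceq K$ whenever $X$ contains $n$ pairwise disjoint closed copies of $P$. Every space containing two disjoint closed copies of itself is stable, hence tame. Manifolds of positive dimension are tame. So are very rigid spaces, such as Cook's continuum \cite{Co}.

\begin{thrm}\label{classification}
Two ample tame spaces are $t$-equivalent if and only if they are piecewise homeomorphic.
\end{thrm}

\begin{cor}\label{stable}
Ample stable spaces $X$ and $Y$ are $t$-equivalent if and only if $X\preceq Y\preceq X$. In particular:
\begin{enumerate}[(a)]
\item for arbitrary $X$ and $Y$, the spaces $C_p(X\times\QQ)$ and $C_p(Y\times\QQ)$ are homeomorphic if and only if $X\preceq Y\preceq X$;
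\item the same condition classifies $C_p(X)^\NN$ among the spaces $X$ which are ample or meager in themselves.
\end{enumerate}
\end{cor}

No definability is assumed here, so the corollary applies to the special sets of reals studied in the theory of covering properties. It also reduces a whole family of invariance problems to sum theorems.

\begin{cor}\label{invariants}
Let $\mathcal P$ be a topological property of separable metrizable spaces, preserved by closed subspaces, by countable topological sums and by multiplication by a convergent sequence. Then $\mathcal P$ is preserved by $t$-equivalence of separable metrizable spaces if and only if it is preserved by countable unions of closed sets.
\end{cor}

The Menger property and the condition $\dim\le n$ are examples. (Invariance of dimension and of some related properties was announced in the preprint \cite{Pre}; we do not use it.) Finally, Theorem \ref{sufficient} does need some assumption.

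\begin{thrm}\label{example}
There is a Bernstein set $B\subseteq 2^\NN$ and an ample space $B^+\approx B$, obtained by adding countably many isolated points to $B$, such that $B$ and $B^+$ are not $t$-equivalent.
\end{thrm}

We do not prove Theorem \ref{classification} without tameness, so the classification over all metrizable compacta is not completed here.

Theorem \ref{necessary} is proved by studying the finite sets that control a point, as in \cite{M1,Ok}. We control a point at several functions at once, and we count multiplicities by comparing spheres. For Theorem \ref{sufficient} we show that, up to a metrizable factor, $C_p(X)$ does not remember how the closed pieces of $X$ are glued together. The factor is then absorbed by $C_p(X)$.

\section{Notation and auxiliary results}

We write $\cong$ for homeomorphism, $\oplus$ for the topological sum, and $\NN=\{1,2,\dots\}$. For a linear space $V$, let $V^\NN_f$ be the subspace of the product $V^\NN$ consisting of the finitely supported sequences. We put $\|f\|_F=\sup_{x\in F}|f(x)|$, with $\|f\|_\emptyset=0$.

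For every nonempty closed $F\subseteq X$, the Dugundji formula gives a continuous linear extension operator $C_p(F)\to C_p(X)$ which does not increase the supremum norm (see \cite{vM}). All function spaces and products considered below are regular and have a countable network. Hence they are separable and perfectly normal.

\subsection{Piecewise homeomorphisms}

The relation $\approx$ is an equivalence relation compatible with countable sums, and $\preceq$ is transitive. If $X$ is partitioned into countably many $F_\sigma$-sets $P_i$, then $X\approx\bigoplus_iP_i$.

\begin{lemma}\label{swindle}
\begin{enumerate}[(a)]
\item If $K$ is a stable closed subspace of $X$ and $P\preceq K$, then $X\oplus P\approx X$.
\item Countably infinite spaces, and spaces containing two disjoint closed copies of themselves, are stable.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $P\approx\bigoplus_iP_i$, where each $P_i$ is a difference of two closed subsets of $K$. Thus $K\approx P_i\oplus P_i'$ for some $P_i'$, and
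$$K\approx K\times\NN\times\NN\approx\bigoplus_i\,(P_i\oplus P_i')\times\NN .$$
The last space does not change when $\bigoplus_iP_i$ is added to it. So $K\oplus P\approx K$, and we add $X\setminus K$ to both sides.

(b) The first case is clear. Let $s_0,s_1:K\to K$ be closed embeddings with disjoint ranges. The sets $s_0^ns_1(K)$, $n\ge0$, are disjoint closed copies of $K$. The complement of their union is the $F_\sigma$-set
$$R=\bigcap_n s_0^n(K)\cup\bigcup_n s_0^n\bigl(K\setminus(s_0(K)\cup s_1(K))\bigr).$$
Hence $K\approx R\oplus(K\times\NN)$, which gives $K\approx K\oplus(K\times\NN)\cong K\times\NN$.
\end{proof}

\begin{lemma}\label{examples}
The following spaces are ample: nondiscrete analytic spaces, nondiscrete spaces with a dense set of isolated points, products $X\times Z$ with $Z$ ample, and $X\times\NN$ with $X$ meager in itself. An infinite $\sigma$-compact space is tame if, for some $n$, it does not contain $n$ disjoint copies of any nondegenerate continuum.
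\end{lemma}
\begin{proof}
Let $X$ be analytic and nondiscrete. If $X$ is countable, let $A$ consist of one non-isolated point. If $X$ is uncountable and $\sigma$-compact, let $A$ be a nowhere dense Cantor set. Otherwise $X$ contains a closed copy of $\NN^\NN$ by Hurewicz's theorem \cite[21.18]{Ke}, and we take a closed nowhere dense copy of $\NN^\NN$ inside it.

In the next three cases take, respectively, the set of non-isolated points, the set $X\times A$ with $A$ witnessing that $Z$ is ample, and the set $\bigcup_nA_n\times\{n\}$, where the $A_n$ are closed, nowhere dense and cover $X$.

For the last assertion, take $K=X$ if $X$ is countable. Otherwise let $K$ be a Cantor set in $X$. A space with $n$ disjoint closed copies in $X$ is a countable union of zero-dimensional compacta, so it is $\preceq K$.
\end{proof}

\subsection{The classes $\Gamma_A$}

Let $A$ be a nonempty separable metrizable space. A subset $T$ of a space $E$ is \textit{$A$-basic} if there are closed sets $F_i\subseteq E$ and open sets $U_i\subseteq A$, $i\in\NN$, with
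$$T=\{e\in E:\ \forall a\in A\ \ \exists i\ \ (e\in F_i\text{ and }a\in U_i)\}.$$
Let $\Gamma_A(E)$ be the family of countable intersections of $A$-basic sets. We write $\Gamma_X\subseteq\Gamma_A$ if $\Gamma_X(E)\subseteq\Gamma_A(E)$ for every $E$.

\begin{lemma}\label{Gamma}
\begin{enumerate}[(a)]
\item $\Gamma_A$ contains all $F_{\sigma\delta}$-sets, and it is closed under countable intersections and continuous preimages.
\item If $T\in\Gamma_A(E)$ and $T'\in\Gamma_A(T)$, then $T'\in\Gamma_A(E)$.
\item If $X$ is a countable union of continuous images of closed subsets of $A$, then $\Gamma_X\subseteq\Gamma_A$.
\end{enumerate}
\end{lemma}
\begin{proof}
An $F_\sigma$-set is obtained by taking $U_i=A$, and the rest of (a) is clear. For (b), replace the sets $F_i\subseteq T$ by their closures in $E$.

For (c), consider an $X$-basic set given by pairs $(F_i,U_i)$. Each of the countably many maps $\pi:A'\to X$ gives an $A$-basic set, defined by the pairs $(F_i,\pi^{-1}(U_i)\cup(A\setminus A'))$ and $(E,A\setminus A')$. The intersection of these sets is the original one.
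\end{proof}

\subsection{A metrizable factor of $C_p(X)$}\label{factor section}

Let $A$ be a nonempty closed nowhere dense subset of $X$, and fix a totally bounded metric $d$ on $X$. For $k\ge1$ and $0\le n\le k$ choose pairwise disjoint finite sets $D_{n,k}\subseteq X\setminus A$ such that each point of $D_{n,k}$ is at distance $<1/k$ from $A$, and each point of $A$ is at distance $<1/k$ from $D_{n,k}$. Let $D$ be their union. Then $A\cup D$ is closed and the points of $D$ are isolated in it. Put
$$L_A=\{v\in\RR^D:\ \lim_{D\ni x\to a}v(x)=0\text{ for every }a\in A\},\qquad W_A=(\RR^\NN\times L_A)^\NN_f .$$
Let $L_A^*$ consist of the bounded elements of $L_A$. Using extension operators for $A\subseteq A\cup D\subseteq X$, we see that
\begin{equation}\label{factor}
L_A\text{ is a factor of }C_p(X),\qquad L_A^*\text{ is a factor of }C_p^*(X).
\end{equation}
An element $v\in\RR^D$ is in $L_A$ if and only if, for each $m$, every $a\in A$ has a basic neighborhood $U$ with $\|v\|_{U\cap D}\le1/m$. Thus $L_A\in\Gamma_A(\RR^D)$.

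\begin{lemma}\label{universal}
Let $E$ be perfectly normal and $T\in\Gamma_A(E)$. There is a continuous map $\phi:E\to\RR^D$ with $T=\phi^{-1}(L_A)$. If $E=[0,1]^\NN$, then $\phi$ can be chosen to be an embedding.
\end{lemma}
\begin{proof}
Write $T=\bigcap_{n\ge1}T_n$, where $T_n$ is given by pairs $(F_{n,i},U_{n,i})$. We may assume that for each $n$ infinitely many of these pairs are equal to $(\emptyset,A)$. Let $\gamma_{n,i}:E\to[0,2^{-n-i-2}]$ be continuous with zero-set $F_{n,i}$. Let $\theta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[\frac14,\frac12]$, and equal to $0$ on $\{0\}\cup[1,\infty)$. For $n\ge1$ and $x\in D_{n,k}$ put
$$I(x)=\{j:\ \{a\in A:d(a,x)<1/k\}\subseteq U_{n,j}\},$$
$$\phi(e)(x)=2^{-n}\max_{i\le k}\ \min\Bigl(\{\theta(2^k\gamma_{n,i}(e))\}\cup\{2^k\gamma_{n,j}(e):j<i,\ j\in I(x)\}\Bigr).$$
For $x\in D_{0,k}$ put $\phi(e)(x)=0$. If $E=[0,1]^\NN$, put $\phi(e)(x)=2^{-k}e_k$ instead; this makes $\phi$ an embedding and does not affect membership in $L_A$.

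Let $e\in T$, $a\in A$ and $n\ge1$. Pick $j$ with $e\in F_{n,j}$ and $a\in U_{n,j}$. If $x\in D_{n,k}$ is close to $a$, then $k$ is large and $j\in I(x)$. So the terms with $i>j$ vanish. The terms with $i\le j$ vanish too, since $2^k\gamma_{n,i}(e)$ is then $0$ or at least $1$. Together with the factor $2^{-n}$ this gives $\phi(e)\in L_A$.

Let $e\notin T_n$. There is $a\in A$ such that $\gamma_{n,j}(e)>0$ for all $j$ in the infinite set $J=\{j:a\in U_{n,j}\}$. These numbers tend to $0$. So infinitely many $i\in J$ satisfy $\gamma_{n,i}(e)\le\gamma_{n,j}(e)$ for all $j\in J$ with $j<i$. For such an $i$, choose $k$ with $2^k\gamma_{n,i}(e)\in[\frac14,\frac12]$; then $k\ge n+i$. Take $x\in D_{n,k}$ with $d(x,a)<1/k$. We have $I(x)\subseteq J$, so $\phi(e)(x)\ge2^{-n-2}$. Hence $\phi(e)\notin L_A$.
\end{proof}

\subsection{Absorbing sets}

For a separable metrizable space $M$, let $\mathcal F_0(M)$ be the class of spaces homeomorphic to closed subsets of $M$. Call $M$ \textit{absorbing} if it is homeomorphic to an $\mathcal F_0(M)$-absorbing set in $\RR^\NN$ in the sense of \cite{BM}. We use this notion only through the following known facts.

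\begin{thrm}\label{known}
\begin{enumerate}[(a)]
\item \textup{(\cite{BM,BRZ})} Absorbing spaces $M$ and $M'$ with $\mathcal F_0(M)=\mathcal F_0(M')$ are homeomorphic.
\item \textup{(\cite{BM,BRZ})} If $V\neq\{0\}$ is a separable metrizable locally convex space, then $V_f^\NN$ is absorbing.
\item \textup{(\cite{CDM})} If $S$ is a countably infinite regular space and $C_p(S)$ is a countable union of $Z$-sets, then $C_p(S)$ is absorbing.
\item \textup{(\cite{BC})} If $S$ is a countable nondiscrete regular space, then $C_p^*(S)\cong C_p(S)\times\RR_f^\NN$.
\end{enumerate}
\end{thrm}

\begin{prop}\label{W}
Let $A\subseteq X$ and $A'\subseteq Y$ be nonempty, closed and nowhere dense, with $\Gamma_A=\Gamma_{A'}$. Then $L_A\cong L_A^*\cong W_A\cong W_{A'}$.
\end{prop}
\begin{proof}
Let $S$ be the countable regular space obtained from $A\cup D$ by collapsing $A$ to a point. Then $C_p(S)\cong\RR\times L_A$. Fix a sequence of distinct points $x_k\in D$ converging to a point of $A$. Shifting coordinates along this sequence gives $C_p(S)\cong L_A$ and $C^*_p(S)\cong L^*_A$.

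The closed sets $\{v\in L_A:|v(x_k)|\le1\text{ for }k\ge n\}$ cover $L_A$. They are $Z$-sets, because one can set a far coordinate $v(x_k)$ equal to $2$. So $L_A$, $W_A$, $L_{A'}$ and $W_{A'}$ are absorbing.

By Lemma \ref{Gamma}, $W_A$ is a $\Gamma_A$-subset of a countable power of $[-\infty,\infty]$. By Lemma \ref{universal}, it embeds as a closed subset in $L_A$ and in $L_{A'}$. The same holds for $W_{A'}$. Since $L_A$ is closed in $W_A$ and $L_{A'}$ is closed in $W_{A'}$, the four spaces have the same class $\mathcal F_0$. So they are homeomorphic. Finally, $L_A^*\cong W_A\times\RR_f^\NN\cong W_A$.
\end{proof}

\section{The control maps}

In this section $\varphi:C_p(X)\to C_p(Y)$ is a homeomorphism. After a translation we may assume that $\varphi(0)=0$.

\begin{defin}
Let $f\in C_p(X)$ and $\delta,\varepsilon>0$. A finite set $F\subseteq X$ \textit{$(f,\delta,\varepsilon)$-controls} a point $y\in Y$ if
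$$\|g-f\|_F<\delta\quad\Longrightarrow\quad|\varphi(g)(y)-\varphi(f)(y)|\le\varepsilon$$
for all $g\in C_p(X)$. Let $Y_k(f,\delta,\varepsilon)$ be the set of points so controlled by a set with at most $k$ elements.
\end{defin}

Since $\varphi$ is onto, $Y_0(f,\delta,\varepsilon)=\emptyset$. Since $\varphi$ is continuous, for given $f$ and $\varepsilon$ every point lies in some $Y_k(f,\delta,\varepsilon)$ with $\delta$ rational. The next lemma is a sequential form of \cite[Lemma 1.4]{Ok}. It shows in particular that the sets $Y_k(f,\delta,\varepsilon)$ are closed.

\begin{lemma}\label{limit}
Let $y_n\to y$, and let $F_n=\{x_{n,1},\dots,x_{n,k}\}$ be a set which $(f,\delta,\varepsilon)$-controls $y_n$. Suppose that each sequence $(x_{n,j})_n$ either converges or has no convergent subsequence. Then the set $F$ of limits of the convergent ones $(f,\delta,\varepsilon)$-controls $y$.
\end{lemma}
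\begin{proof}
Suppose that $\|g-f\|_F<\delta$ and $|\varphi(g)(y)-\varphi(f)(y)|>\varepsilon$. There is a finite set $G\supseteq F$ such that the last inequality holds for every function agreeing with $g$ on $G$. Suitable tails of the divergent sequences form a closed set $C$ disjoint from $G$. Take $g'\in C_p(X)$ equal to $g$ on $G$ and to $f$ on $C$. For large $n$ we have $\|g'-f\|_{F_n}<\delta$, and so $|\varphi(g')(y_n)-\varphi(f)(y_n)|\le\varepsilon$. Letting $n\to\infty$ gives a contradiction.
\end{proof}

\begin{prop}\label{selection}
For every $\varepsilon>0$, the space $Y$ is covered by countably many closed sets $C$ with the following property. There are $\delta>0$ and continuous maps $\sigma_1,\dots,\sigma_k:C\to X$ such that $\{\sigma_1(y),\dots,\sigma_k(y)\}$ $(0,\delta,\varepsilon)$-controls $y$ for every $y\in C$.
\end{prop}
\begin{proof}
Fix countable bases of $X$ and $Y$ and a countable dense subset of $C_p(X)$. Let $y\in Y$. Choose a rational $\delta$ and a set $\{x_1,\dots,x_k\}$ which $(0,\delta,\varepsilon)$-controls $y$, with $k$ minimal for this $\delta$. By minimality, for each $i$ there is $g_i$ in the dense set with
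$$|g_i(x_j)|<\delta\ \text{ for }j\ne i,\qquad|\varphi(g_i)(y)|>\varepsilon .$$
Choose a rational $\eta>0$ with $|\varphi(g_i)(y)|>\varepsilon+\eta$ for all $i$. Then choose a rational $\delta'>0$ and minimal numbers $l_i$ with $y\in Y_{l_i}(g_i,\delta',\eta)$.

Let $N$ and $N_1,\dots,N_k$ be closures of basic neighborhoods of $y$ and $x_1,\dots,x_k$. We take them so small that:
\begin{itemize}
\item the sets $N_j$ are pairwise disjoint, and $|g_i|<\delta$ on $N_j$ for $j\neq i$;
\item $N$ misses $Y_{k-1}(0,\delta,\varepsilon)$, and $|\varphi(g_i)|>\varepsilon+\eta$ on $N$ for all $i$.
\end{itemize}
Put $N'=N\cap\bigcap_iY_{l_i}(g_i,\delta',\eta)$. A tuple $(x_1',\dots,x_k')\in\prod_iN_i$ is \textit{good} for $y'\in N'$ if its entries form a set which $(0,\delta,\varepsilon)$-controls $y'$.

\smallskip
\textit{Claim 1. If $(x_1',\dots,x_k')$ is good for $y'$ and $G$ $(g_i,\delta',\eta)$-controls $y'$, then $x_i'\in G$.}

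Otherwise take $g$ which vanishes at $x_i'$ and agrees with $g_i$ on $G\cup\{x_j':j\ne i\}$. Then $|\varphi(g)(y')|\le\varepsilon$ and $|\varphi(g)(y')-\varphi(g_i)(y')|\le\eta$. This contradicts the choice of $N$.

\smallskip
\textit{Claim 2. If the neighborhoods are small enough, then each $y'\in N'$ has at most one good tuple.}

Otherwise there are $y_n\to y$ in $N'$, each with two different good tuples, and both sequences of tuples converge to $(x_1,\dots,x_k)$. We may assume that the tuples always differ in the $i$th entry. Take sets $G_n$ with at most $l_i$ elements which $(g_i,\delta',\eta)$-control $y_n$. By Claim 1, $G_n$ contains two distinct points tending to $x_i$. Applying Lemma \ref{limit} to a subsequence, we get $y\in Y_{l_i-1}(g_i,\delta',\eta)$. This contradicts the minimality of $l_i$.

\smallskip
Fix neighborhoods as in Claim 2. Let $C$ be the set of $y'\in N'$ having a good tuple, and denote this tuple by $(\sigma_1(y'),\dots,\sigma_k(y'))$. Clearly $y\in C$. Suppose that $y_n\in C$ and $y_n\to y'$. Since $y'\notin Y_{k-1}(0,\delta,\varepsilon)$, Lemma \ref{limit} shows that every subsequence of the tuples of $y_n$ has a convergent subsequence, and that its limit is good for $y'$. So $C$ is closed and, by uniqueness, the maps $\sigma_i$ are continuous. All the data defining $C$ were taken from countable sets.
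\end{proof}

Apply Proposition \ref{selection} to $\varphi$ and to $\varphi^{-1}$, for $\varepsilon=1,\frac12,\frac13,\dots$. Let $\mathcal S$ be the countable family of all finite compositions of the resulting maps, including the identities of $X$ and $Y$. Each member of $\mathcal S$ maps a closed subset of $X$ or $Y$ continuously into $X$ or $Y$. For $z,z'\in X\oplus Y$ write $z'\le z$ if $z'=\sigma(z)$ for some $\sigma\in\mathcal S$. Write $z\equiv z'$ if $z\le z'\le z$. This is an equivalence relation with countable classes.

\begin{lemma}\label{graphs}
The set $\{(x,y)\in X\times Y:x\equiv y\}$ is a union of countably many graphs of homeomorphisms $h_i$ between closed subsets of $X$ and closed subsets of $Y$.
\end{lemma}
\begin{proof}
Let $\sigma,\tau\in\mathcal S$ go from $X$ to $Y$ and from $Y$ to $X$, respectively. The sets $\{x:\tau\sigma(x)=x\}$ and $\{y:\sigma\tau(y)=y\}$ are closed, and $\sigma$ maps the first homeomorphically onto the second. These homeomorphisms are as required.
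\end{proof}

\begin{prop}\label{balance}
Every equivalence class has as many points in $X$ as in $Y$.
\end{prop}
\begin{proof}
Let $c$ be a class, $A=c\cap X$ and $B=c\cap Y$. By symmetry and countability, it suffices to rule out that $n=|A|$ is finite and $|B|>n$. Suppose that this is the case. Let $R$ be the set of points outside $c$ which are $\le$ some point of $c$. Both $R$ and $c\cup R$ are downward closed.

Below, $f$ ranges over $C_p(X)$ and $g=\varphi(f)$. In a downward closed set, any finitely many points on one side are controlled, with any precision, by finitely many points on the other side. So we can choose successively:
\begin{enumerate}
\item finite sets $B'\subseteq B$ and $G\subseteq R\cap Y$, with $m=|B'|>n$, and $\delta>0$, such that $\|g\|_{B'\cup G}<\delta$ implies $\|f\|_A<1$;
\item a finite set $F\subseteq R\cap X$ and $\eta>0$ such that $\|f\|_{A\cup F}<\eta$ implies $\|g\|_{B'}<\delta$;
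\item a finite set $G'$ with $G\subseteq G'\subseteq R\cap Y$, and $\delta'\in(0,\delta]$, such that $\|g\|_{G'}<\delta'$ implies $\|f\|_F<\eta$;
\item a finite set $F'\subseteq R\cap X$ such that $\|f\|_{F'}=0$ implies $\|g\|_{G'}<\delta'$.
\end{enumerate}
Put
$$P=\{f:\|f\|_A=1,\ \|f\|_{F'}=0\},\qquad P'=\{f:\|f\|_A>0\},$$
$$Q=\{g:\|g\|_{B'}\ge\delta,\ \|g\|_{G'}<\delta'\}.$$
By (1) and (4) we have $\varphi(P)\subseteq Q$. By (2) and (3) we have $\varphi^{-1}(Q)\subseteq P'$.

Since $B'\cap G'=\emptyset$, the set $Q$ is the product of $\{v\in\RR^{B'}:\|v\|_{B'}\ge\delta\}$ and a nonempty convex set. So $Q$ has the homotopy type of $S^{m-1}$. If $n=0$, then $P'=\emptyset$, which is already a contradiction.

Let $n\ge1$. Since $A\cap F'=\emptyset$, there is a linear extension operator from $\RR^A$ into the functions vanishing on $F'$. It maps the unit sphere $S^{n-1}$ of $\RR^A$ into $P$. Thus the inclusion of this sphere in $\RR^A\setminus\{0\}$ factors as
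$$S^{n-1}\longrightarrow P\xrightarrow{\ \varphi\ }Q\xrightarrow{\ \varphi^{-1}\ }P'\longrightarrow\RR^A\setminus\{0\},$$
the last map being the restriction to $A$. As $m>n$, every map $S^{n-1}\to Q$ is null-homotopic. The inclusion is not, a contradiction.
\end{proof}

\section{Technical lemmata}

In this section $A$ is a nonempty closed nowhere dense subset of some separable metrizable space. We put $L=L_A$, $W=W_A$ and $P=\RR^\NN$. The first lemma adapts the idea of Toru\'nczyk's factor theorem \cite{To} to the product topology and to a parameter ranging over a nonmetrizable space.

\begin{lemma}\label{fibers}
Let $E$ be a regular space with a countable network, and let $T\in\Gamma_A(E\times P)$. Suppose that there is $p^0\in P$ such that $E\times\{p\}\subseteq T$ whenever $p$ differs from $p^0$ in finitely many coordinates. Then $T\times W\cong E\times W$.
\end{lemma}
\begin{proof}
We may assume that $p^0=0$. By Lemma \ref{universal}, $T=\phi^{-1}(L)$ for a continuous map $\phi:E\times P\to\RR^D$. Let $\varrho$ be a metric on $\RR^D$. For $p\in P$ and $t\in[0,\infty]$ define $p[t]\in P$ by
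$$p[t]_i=p_i\cdot\max\{0,\min\{1,t-i+1\}\}.$$
This depends continuously on $(p,t)$. We have $p[t]_i=p_i$ for $i\le t$, and $p[t]$ is finitely supported for $t<\infty$.

Put $V=P\times L$ and $V_n=\{(p,v)\in V:p_1=\dots=p_n=0\}$ for $n\ge0$. For $e\in E$ let
$$G_e=\{(p,\phi(e,p)):(e,p)\in T\}\subseteq V .$$
For $y=(p,v)\in V$ and $n\ge1$ define
$$r_n(e,y)=(q,\phi(e,q)),\qquad\text{where}\quad q=p\Bigl[n+\frac1{\varrho(v,\phi(e,p))}\Bigr]$$
and $1/0=\infty$. If the denominator is positive, then $(e,q)\in T$ by assumption. If it is zero, then $q=p$ and $\phi(e,p)=v\in L$, so again $(e,q)\in T$. Hence $r_n$ is continuous, $r_n(e,\cdot)$ retracts $V$ onto $G_e$, and $r_n(e,y)-y\in V_n$.

Let $M\subseteq E\times V^\NN$ consist of those $(e,y_1,y_2,\dots)$ for which $y_{n+1}-y_n\in V_n$ for all $n$, and the sequence $(y_n)$ is eventually equal to some $y_\infty=(p,\phi(e,p))\in G_e$. The coordinate $p_n$ can be read off from $y_n$. So $p$ and $y_\infty$ are continuous functions on $M$. We describe $M$ in two ways.

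First, the map
$$(e,y_1,y_2,\dots)\mapsto\bigl((e,p),\ (y_n-y_\infty)_{n\ge1}\bigr)$$
is a homeomorphism of $M$ onto the product of $T$ and the space of finitely supported sequences in $\prod_{n\ge1}V_n$.

Second, consider the map $(e,y_1,y_2,\dots)\mapsto(e,s_0,s_1,\dots)$, where
$$s_0=y_1,\qquad s_n=y_{n+1}-r_n(e,y_n)\quad(n\ge1).$$
The sequence $(s_n)$ is a finitely supported element of $\prod_{n\ge0}V_n$. Conversely, $e$ and any such sequence determine the $y_n$ recursively and continuously, and $y_{n+1}-y_n\in V_n$. If $s_n=0$ for $n\ge N\geq 1$, then $y_{N+1}\in G_e$ and $y_n=y_{N+1}$ for $n>N$. So this map is a homeomorphism of $M$ onto the product of $E$ and the space of such sequences.

Each $V_n$ is linearly homeomorphic to $V$. Hence $T\times W\cong M\cong E\times W$.
\end{proof}

\begin{lemma}\label{ungluing}
Let $\Gamma_X\subseteq\Gamma_A$, and let $X_1\subseteq X_2\subseteq\dots$ be nonempty closed sets covering $X$. Let $\widehat C\subseteq\RR^X$ be the space of functions which are continuous on every $X_n$. Then
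$$C_p(X)\times W\cong\widehat C\times W\cong C_p^*(X)\times W .$$
\end{lemma}
\begin{proof}
Put $X_0=\emptyset$ and
$$\Pi=\prod_{n\ge1}\{u\in C_p(X_n):u\res X_{n-1}=0\}.$$
Let $\xi_n:C_p(X_n)\to C_p(X)$ be Dugundji operators. For $u=(u_n)\in\Pi$ put $\Sigma(u)=\sum_n\xi_n(u_n)$. On $X_m$ only the first $m$ terms can be nonzero. The map $\Sigma:\Pi\to\widehat C$ is a homeomorphism, since $f=\Sigma(u)$ determines $u$ by the recursion
$$u_n=\Bigl(f-\sum_{j<n}\xi_j(u_j)\Bigr)\res X_n .$$

Let $H$ be either $\Sigma^{-1}(C_p(X))$ or $\Sigma^{-1}(C_p^*(X))$. We must show that $H\times W\cong\Pi\times W$. By uniform convergence,
\begin{equation}\label{summable}
\sum_n\|u_n\|_{X_n}<\infty\quad\Longrightarrow\quad u\in H .
\end{equation}
A function is continuous if and only if, for each $m$, every point has a basic neighborhood on which its oscillation is at most $1/m$. For a fixed neighborhood, the last condition is closed in $\RR^X$. Boundedness is an $F_\sigma$ condition. Therefore $H\in\Gamma_X(\Pi)\subseteq\Gamma_A(\Pi)$.

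Index the coordinates of $P$ by $\NN\times\NN$. For $p\in P$, let $\psi_{p,n}:\RR\to\RR$ be the odd continuous function which has slope $\exp(p_{n,k})$ on $[k-1,k]$ for each $k\ge1$. It is a homeomorphism of $\RR$ onto the interval $(-b_n(p),b_n(p))$, where $b_n(p)=\sum_k\exp(p_{n,k})\le\infty$. The value $\psi_{p,n}(t)$ is continuous in $(t,p)$. By monotonicity, $\psi_{p,n}^{-1}(s)$ is continuous in $(s,p)$ wherever it is defined. Hence
$$\Psi(u,p)=\bigl((\psi_{p,n}\circ u_n)_n,\ p\bigr)$$
is a homeomorphism of $\Pi\times P$ onto
$$R=\{(v,p)\in\Pi\times P:\ |v_n(x)|<b_n(p)\text{ for all }n\text{ and }x\in X_n\}.$$
A pair $(v,p)$ is in $R$ if and only if, for each $n$, every $x\in X$ has a basic neighborhood $U$ such that
$$\|v_n\|_{U\cap X_n}\le\sum_{k\le l}\exp(p_{n,k})$$
for some $l$. So $R\in\Gamma_X(\Pi\times P)\subseteq\Gamma_A(\Pi\times P)$.

Consider the homeomorphic sets
$$T=\Psi^{-1}(H\times P)\subseteq\Pi\times P,\qquad T'=R\cap(H\times P)\subseteq H\times P .$$
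They belong to $\Gamma_A(\Pi\times P)$ and $\Gamma_A(H\times P)$, respectively.

If $p_{n,k}=-n-k$ for all but finitely many pairs $(n,k)$, then $\sum_nb_n(p)<\infty$. So $\Pi\times\{p\}\subseteq T$ by \eqref{summable}. If $p_{n,k}=0$ for all but finitely many pairs, then every $b_n(p)$ is infinite. So $H\times\{p\}\subseteq T'$. Lemma \ref{fibers} therefore applies to both sets, and
$$\Pi\times W\cong T\times W\cong T'\times W\cong H\times W .\qedhere$$
\end{proof}

\section{The main results}

\begin{proof}[Proof of Theorem \ref{sufficient}]
Let $A\subseteq X$ and $A'\subseteq Y$ witness that the spaces are ample. By Lemma \ref{Gamma}(c), the classes $\Gamma_A$, $\Gamma_X$, $\Gamma_Y$ and $\Gamma_{A'}$ coincide. Put $W=W_A$. By Proposition \ref{W} and \eqref{factor}, $W$ is a factor of each of the four function spaces. Since $W\times W\cong W$, none of them changes when multiplied by $W$.

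Let $h:X\to Y$ be a piecewise homeomorphism. Taking finite unions of its pieces, we get an increasing cover of $X$ by nonempty closed sets $X_n$ on which $h$ is a closed embedding. The map $h$ identifies the space $\widehat C$ of the cover $(X_n)$ with that of the cover $(h(X_n))$. By Lemma \ref{ungluing}, all four spaces are homeomorphic to $\widehat C\times W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
By Proposition \ref{balance}, we can choose in every equivalence class a bijection between its part in $X$ and its part in $Y$. The union of these bijections is as required, by Lemma \ref{graphs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
One implication is Theorem \ref{sufficient}. Let $X$ and $Y$ be tame and $t$-equivalent. Let $K_X\subseteq X$, $K_Y\subseteq Y$ and a common number $n$ witness tameness. We use the relation $\equiv$ and the maps $h_i$ from Lemma \ref{graphs}. Call a class \textit{large} if it has at least $n$ points in $X$, equivalently in $Y$.

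Let $z$ be a point of a large class. Suitable compositions of the maps $h_i^{\pm1}$ send $z$ to $n$ distinct points of $X$ and to $n$ distinct points of $Y$. Intersect the domains of these $2n$ maps with the closure of a small basic neighborhood of $z$, so that the images become pairwise disjoint. There are only countably many such choices. So the union of the large classes is a union of closed sets $Z_1,Z_2,\dots$, each having $n$ disjoint closed copies in $X$ and in $Y$. By tameness, $Z_i\preceq K_X$ and $Z_i\preceq K_Y$.

We now use up the points of $X\oplus Y$ in countably many steps. At step $i$ we first discard all unused points of $Z_i$. Then we match $x$ with $h_i(x)$ whenever both are still unused. By induction, all sets arising in this process are finite Boolean combinations of closed sets.

Every point is eventually used. This is clear for large classes. Any other class is finite, has equally many points on both sides, and loses no point by discarding. If one of its points were never used, it would contain never used points $x\in X$ and $y\in Y$. But $y=h_i(x)$ for some $i$, and they would be matched at step $i$.

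Let $M$ be the set of matched points of $X$, and let $X'$ and $Y'$ be the sets of discarded points of $X$ and $Y$. These are $F_\sigma$-sets, and
$$X\approx M\oplus X',\qquad Y\approx M\oplus Y',\qquad X'\preceq K_Y,\qquad Y'\preceq K_X .$$
By Lemma \ref{swindle}(a),
$$X\approx X\oplus Y'\approx M\oplus X'\oplus Y'\approx Y\oplus X'\approx Y .\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
Necessity is Theorem \ref{necessary}. If $X$ and $Y$ are stable and $X\preceq Y\preceq X$, then $X\approx X\oplus Y\approx Y$ by Lemma \ref{swindle}(a), and Theorem \ref{sufficient} applies.

For (a) and (b), note that $C_p(X)^\NN=C_p(X\times\NN)$. The spaces $X\times\QQ$ and $X\times\NN$ in question are ample and stable by Lemmata \ref{swindle} and \ref{examples}. Moreover $X\preceq X\times S\preceq X$ for every nonempty countable $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{invariants}]
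If $\mathcal P$ is preserved by countable closed unions, then it is preserved by $t$-equivalence, by Theorem \ref{necessary}. Conversely, let $\mathcal P$ be preserved by $t$-equivalence, and let $X$ be the union of closed sets $X_n$ having $\mathcal P$. Put $Y=\bigoplus_nX_n$, and let $S$ be a sum of countably infinitely many convergent sequences. Then $Y\times S$ has $\mathcal P$. By Corollary \ref{stable} it is $t$-equivalent to $X\times S$, which contains a closed copy of $X$. So $X$ has $\mathcal P$.
\end{proof}

The next corollary identifies the spaces $t$-equivalent to the usual model spaces. It applies to $[0,1]^n$, the Hilbert cube, $\RR^\NN$, $\NN^\NN$ and the Menger compacta.

\begin{cor}
Let $K$ be a nondiscrete Polish space such that every nonempty open subset of $K$ contains a copy of $K$ which is closed in $K$. Then $Y$ is $t$-equivalent to $K$ if and only if $Y\preceq K$ and $Y$ contains a closed copy of $K$.
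\end{cor}
\begin{proof}
Necessity follows from Theorem \ref{necessary} and the Baire category theorem in $K$. Conversely, $Y$ is analytic and nondiscrete, hence ample. By Lemma \ref{swindle}, $K$ is stable and $Y\approx K\oplus(Y\setminus K)\approx K$.
\end{proof}

\begin{rem}
The multiplicities in Theorem \ref{necessary} are needed to separate rigid spaces. Let $K$ be Cook's continuum \cite{Co}, so every nonconstant map from a subcontinuum of $K$ into $K$ is the inclusion. A homeomorphism between closed subsets of $K$ then moves only the points of a zero-dimensional $F_\sigma$-set. Hence countably many such maps and their inverses leave some point $x\in K$ unmoved. A bijection as in Theorem \ref{necessary} between the sums of $m$ and of $n$ copies of $K$ must therefore match the copies of such a point $x$. So the powers $C_p(K)^n$, $n\in\NN$, are pairwise non-homeomorphic.
\end{rem}

It remains to construct the example. Rigid Bernstein sets were used in $C_p$-theory, for another purpose, by Krupski and Marciszewski \cite{KM}.

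\begin{proof}[Proof of Theorem \ref{example}]
List in type $\mathfrak c$ all perfect subsets of $2^\NN$ and all Borel sets $R\subseteq2^\NN\times2^\NN$ which miss the diagonal and cannot be covered by fewer than $\mathfrak c$ horizontal and vertical lines. At each step choose two points not used before. For a perfect set, choose both in that set, accept one and reject the other. For a set $R$, choose $(x,y)\in R$, reject $x$ and accept $y$. The set $B$ of accepted points is a Bernstein set, and it has the following property:
\begin{enumerate}
\item[($*$)] If a Borel set $R$ misses the diagonal and the set $(2^\NN\setminus B)\times B$, then fewer than $\mathfrak c$ points $x$ satisfy $(x,y)\in R$ for some $y\in B$.
\end{enumerate}
Indeed, such an $R$ is covered by fewer than $\mathfrak c$ lines. For $y\in B$, the section $\{x:(x,y)\in R\}$ is a Borel subset of $B$, hence countable.

Let $\Delta$ be the set of finite binary sequences, and give $2^\NN\cup\Delta$ its usual compact topology. The points of $\Delta$ are isolated, and a basic neighborhood of $x\in 2^\NN$ consists of all extensions of $x\res k$. The space $B^+=B\cup\Delta$ is ample. Since $B$ contains a convergent sequence, $B^+\approx B\oplus\NN\approx B$ by Lemma \ref{swindle}.

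Let $\mathcal I\subseteq2^\Delta$ be the family of subsets of $\Delta$ with no accumulation point in $B$. Characteristic functions give a closed copy of $\mathcal I$ in $C_p(B^+)$. So it suffices to show that $\mathcal I$ has no closed embedding into $C_p(B)$. Suppose that $a\mapsto f_a$ is one.

For a finite $a\subseteq\Delta$ and $n,k\in\NN$, let $B(a,n,k)$ be the set of $y\in B$ such that
$$|f_{a\cup b}(y)-f_a(y)|\le2^{-n}$$
for every finite set $b$ of sequences of length at least $k$. These sets are closed in $B$, increase with $k$, and cover $B$ for fixed $a$ and $n$. Write $B[s]$ for the set of points of $B$ extending $s$. As $B$ is a dense Baire subspace of $2^\NN$, there is a dense $G_\delta$-set $G\subseteq2^\NN$ such that, for all $x\in G$ and all $a$ and $n$, we have $B[x\res k]\subseteq B(a,n,k)$ for all large $k$.

For $x\in G$ put $a_1=\emptyset$ and $k_0=0$. Let $k_n$ be the least $k>k_{n-1}$ with $B[x\res k]\subseteq B(a_n,n,k)$, and put $a_{n+1}=a_n\cup\{x\res k_n\}$. Write $f_n^x=f_{a_n}$. For each $n$, the set $a_n$ is a locally constant function of $x\in G$, and
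\begin{equation}\label{cauchy}
|f_m^x-f_n^x|\le2^{-n}\quad\text{on }B[x\res k_n],\text{ for all }m\ge n .
\end{equation}
The set $\bigcup_na_n$ accumulates only at $x$. Since the embedding is closed,
\begin{equation}\label{converges}
(f_n^x)_n\text{ converges in }C_p(B)\quad\Longleftrightarrow\quad x\notin B .
\end{equation}

Fix a countable dense set $B_0\subseteq B$. Let $G'$ be the Borel set of those $x\in G$ for which $f^x(z)=\lim_nf_n^x(z)$ exists for all $z\in B_0$. By \eqref{converges}, $G\setminus G'$ is a Borel subset of $B$, so it is countable. Hence $|G'\cap B|=\mathfrak c$. Call $(x,y)\in G'\times2^\NN$ \textit{regular} if
$$\lim_{B_0\ni z\to y}f^x(z)=\lim_n\ \lim_{B_0\ni z\to y}f_n^x(z),$$
where all the limits are required to exist in $\RR$ and $z=y$ is allowed. This is a Borel condition. For $y\in B$, the inner limit on the right is $f_n^x(y)$.

By \eqref{converges}, all pairs in $(G'\setminus B)\times B$ are regular. By \eqref{cauchy}, $(x,x)$ is regular for every $x\in G'\cap B$. Apply ($*$) to the set of non-regular pairs in $G'\times 2^\NN$ off the diagonal. We find $x\in G'\cap B$ such that $(x,y)$ is regular for every $y\in B$. Then $(f_n^x)$ converges pointwise on $B$ to a function $f$ with $f(y)=\lim_{B_0\ni z\to y}f(z)$ for all $y\in B$. Such a function is continuous, which contradicts \eqref{converges}.
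\end{proof}

\begin{thebibliography}{99}

\bibitem{Arh} A. V. Arhangel'skii, \textit{Topological Function Spaces}, Kluwer, Dordrecht, 1992.

\bibitem{Arh2} A. V. Arhangel'skii, \textit{Problems in $C_p$-theory}, in: Open Problems in Topology, North-Holland, Amsterdam, 1990.

\bibitem{BC} T. Banakh and R. Cauty, \textit{Universalit\'e forte pour les sous-ensembles totalement born\'es. Applications aux espaces $C_p(X)$}, Colloq. Math. 73 (1997), 25--33.

\bibitem{BRZ} T. Banakh, T. Radul and M. Zarichnyi, \textit{Absorbing Sets in Infinite-Dimensional Manifolds}, VNTL Publishers, Lviv, 1996.

\bibitem{BM} M. Bestvina and J. Mogilski, \textit{Characterizing certain incomplete infinite-dimensional absolute retracts}, Michigan Math. J. 33 (1986), 291--313.

\bibitem{C} R. Cauty, \textit{L'espace des fonctions continues d'un espace m\'etrique d\'enombrable}, Proc. Amer. Math. Soc. 113 (1991), 493--501.

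\bibitem{CDM} R. Cauty, T. Dobrowolski and W. Marciszewski, \textit{A contribution to the topological classification of the spaces $C_p(X)$}, Fund. Math. 142 (1993), 269--301.

\bibitem{Co} H. Cook, \textit{Continua which admit only the identity mapping onto non-degenerate subcontinua}, Fund. Math. 60 (1967), 241--249.

\bibitem{DGM} T. Dobrowolski, S. P. Gul'ko and J. Mogilski, \textit{Function spaces homeomorphic to the countable product of $\ell_2^f$}, Topology Appl. 34 (1990), 153--160.

\bibitem{G} R. G\'orak, \textit{Spaces $u$-equivalent to the $n$-cube}, Topology Appl. 132 (2003), 17--27.

\bibitem{GK} S. P. Gul'ko and T. E. Khmyleva, \textit{Compactness is not preserved by the relation of $t$-equivalence}, Mat. Zametki 39 (1986), 895--903.

\bibitem{JR} J. E. Jayne and C. A. Rogers, \textit{First level Borel functions and isomorphisms}, J. Math. Pures Appl. 61 (1982), 177--205.

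\bibitem{Ke} A. S. Kechris, \textit{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{K1} M. Krupski, \textit{On the $t$-equivalence relation}, arXiv:1207.6699.

\bibitem{K2} M. Krupski, \textit{Linear homeomorphisms of function spaces and the position of a space in its compactification}, arXiv:2208.05547.

\bibitem{KM} M. Krupski and W. Marciszewski, \textit{A metrizable $X$ with $C_p(X)$ not homeomorphic to $C_p(X)\times C_p(X)$}, arXiv:1503.04229.

\bibitem{M1} W. Marciszewski, \textit{On properties of metrizable spaces $X$ preserved by $t$-equivalence}, Mathematika 47 (2000), 273--279.

\bibitem{M2} W. Marciszewski, \textit{Function spaces}, in: Recent Progress in General Topology II, North-Holland, Amsterdam, 2002.

\bibitem{vM} J. van Mill, \textit{The Infinite-Dimensional Topology of Function Spaces}, North-Holland, Amsterdam, 2001.

\bibitem{Ok} O. Okunev, \textit{A relation between spaces implied by their $t$-equivalence}, Topology Appl. 158 (2011), 2158--2164.

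\bibitem{Os} A. V. Osipov, \textit{The projectively Hurewicz property is $t$-invariant}, arXiv:2303.02656.

\bibitem{To} H. Toru\'nczyk, \textit{Absolute retracts as factors of normed linear spaces}, Fund. Math. 86 (1974), 53--67.

\bibitem{Pre} \textit{Topological dimension of a space is determined by the pointwise topology of its function space}, preprint, arXiv:1411.1549.

\end{thebibliography}

\end{document}
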